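# The Exact Condition for Frequency Sharing in Multiuser Interference Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine which groups of users can occupy a common frequency in a Pareto optimal spectrum allocation when interference is treated as noise. Let $A_S$ be the matrix of normalized cross gains within a group $S$. First, we prove that if $I+2A_S$ is not diagonally stable, then the overlap of $S$ can be removed with no extra power and no loss to any user. In flat channels this condition is also necessary. For a pair it reads $\alpha_{ij}\alpha_{ji}\ge1/4$, and for larger groups it can hold with arbitrarily small gains. Next, for channels in which every product $\alpha_{ij}\alpha_{ji}$ is at least $\beta^2$, we find the exact worst-case fraction of the rate region that FDMA achieves. Finally, we show that continuous frequency weighted sum-rate maximization in these channels is strongly NP-hard for every $\beta<1/2$, yet has a polynomial time approximation scheme for every $\beta>0$.

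*Index Terms*—Spectrum management, interference channel, FDMA optimality, diagonal stability, computational complexity.

## I. INTRODUCTION

Links that use the same band must either avoid one another or tolerate mutual interference. We study this choice for $K$ Gaussian links with individual power budgets, whose receivers treat interference as noise. The rates are not concave in the power spectral densities (PSDs). It is therefore useful to know, from the gains alone, which users should never transmit together.

With finitely many carriers, each carrying a flat PSD, the optimization is NP-hard [10] [11], and tractable special cases remain under study [9]. With continuous frequency, the duality gap vanishes [11] [17]. Sum-rate maximization in flat channels has been solved for two users [15] and for fully symmetric networks [2], and the problem restricted to FDMA can be approximated in polynomial time [12]. Zhao and Pottie [18] converted the unrestricted problem into a convex one whose objective is a convex hull function. They left open whether that function is easier to compute than the solution of the discrete problem.

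Several sufficient conditions for FDMA are known in terms of the normalized cross gains $\alpha_{ij}$. Etkin, Parekh and Tse [5] showed that two users should be orthogonal if $\alpha_{ij}\alpha_{ji}>1$. For the sum-rate, Hayashi and Luo [7] used second order conditions to obtain thresholds approaching $1/2$ for the gains and $1/4$ for their products, imposed on all pairs at once. Zhao and Pottie [18, Theorem 2] proved that separating two users harms nobody if $\alpha_{ij}\ge1/2$ and $\alpha_{ji}\ge1/2$, with a converse for symmetric two-user channels. To our knowledge, no exact condition was known for general channels. These results also do not apply to a group in which every pair is weakly coupled.

Our main result, Theorem 2, replaces the condition of [18] by an exact one for groups of every size. *In a flat channel, a group $S$ overlaps in some Pareto optimal allocation, for some power budgets, if and only if $I+2A_S$ is diagonally stable.* The "only if" part holds frequency by frequency in selective channels. The test is a linear matrix inequality in the gains within $S$. The proof shows that, when the test fails, all $K$ rates are subharmonic on a common bounded slice of the power space.

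We then go below the threshold. If $\alpha_{ij}\alpha_{ji}\ge\beta^2$ for all pairs, FDMA achieves the fraction
$$\inf_{P>0}\,(\beta+1/P)\log(1+P)$$
of every achievable rate tuple, and this constant is the best possible. Allowing $m$ users per frequency reduces the relative loss to at most $1/(2\beta m)$.

These two results answer the complexity question of [18]. Evaluating the convex hull function is strongly NP-hard as soon as $\beta<1/2$. It has a polynomial time approximation scheme for each $\beta>0$, whereas for $\beta=0$ it is NP-hard to approximate within a factor $K^{1-\varepsilon}$.

Section II sets up the model. Section III proves the exact condition, and Section IV treats couplings below the threshold. Section V turns to weighted sum-rate maximization, and Section VI concludes.

## II. CHANNEL MODEL AND TWO BASIC NOTIONS

### A. Channel Model and Rate Densities

The band is $[0,1]$. After normalization by the direct gain of user $i$, let $\alpha_{ji}(f)\ge0$ be the power gain from transmitter $j$ to receiver $i$, and let $n_i(f)\ge n_0>0$ be the noise PSD. Functions and sets of frequencies are assumed Borel, which covers the piecewise continuous model of [18]. The channel is *flat* if its parameters do not depend on $f$. Logarithms are natural, and vector inequalities are componentwise.

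Let $A(f)$ have entries $A_{ij}=\alpha_{ji}$ for $j\ne i$ and $A_{ii}=0$. The rate density of user $i$ at a power vector $\mathbf x\in\mathbb R_+^K$ is
$$r_i(\mathbf x,f)=\log\left(1+\frac{x_i}{n_i(f)+(A(f)\mathbf x)_i}\right).\tag{1}$$
We write $\mathbf r=(r_1,\dots,r_K)$ and omit $f$ when it is fixed. For fixed $x_i$, the density $r_i$ is decreasing and convex in the interference $(A\mathbf x)_i$.

A *scheme* is an integrable function $\mathbf p:[0,1]\to\mathbb R_+^K$. Its rate tuple $\mathbf R(\mathbf p)=\int_0^1\mathbf r(\mathbf p(f),f)\,df$ is finite because $r_i\le x_i/n_0$. Given budgets $\bar{\mathbf p}$, the scheme is *feasible* if $\int\mathbf p\le\bar{\mathbf p}$. A feasible scheme, and its rate tuple, are *Pareto optimal* if no feasible scheme raises one rate without lowering another.

The *active set* at $f$ is the support of $\mathbf p(f)$. A group $S$ *overlaps* at $f$ if all its members are active there. FDMA means that at most one user is active at almost every frequency.

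### B. Splits of a Power Vector

*Definition 1:* A *split* of $\mathbf x\in\mathbb R_+^K$ is a bounded random vector $\mathbf Y\ge0$ with $E\mathbf Y=\mathbf x$.

A split never activates a silent user. Recall that the mean of an integrable random vector lies in the convex hull of any set that contains the vector almost surely. By Carathéodory's theorem, applied to $(\mathbf Y,\mathbf r(\mathbf Y))$, we can thus replace a split by one with at most $2K+1$ values. This preserves $E\mathbf r(\mathbf Y)$ and any given almost sure restriction on the values. In a flat channel, these values are used on sub-bands whose widths are their probabilities.

*Remark 1:* The same reduction shows that the rate region of a flat channel is compact. Its points are the sums $\sum_{k=1}^{2K+1}\theta_k\mathbf r(\mathbf e_k/\theta_k)$, where $\boldsymbol\theta$ is a probability vector, $\mathbf e_k\ge0$ and $\sum_k\mathbf e_k\le\bar{\mathbf p}$. Each term extends continuously by zero to $\theta_k=0$. Hence every achievable tuple is dominated by a Pareto optimal one.

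The next lemma realizes splits exactly in frequency selective channels.

*Lemma 1 (Realization Lemma):* Let $\mathbf p$ be a scheme, and let $\mathcal Y,\mathcal C\subseteq[0,1]\times\mathbb R_+^K$ be Borel. Suppose that every $\mathbf p(f)$ has a split $\mathbf Y_f$ with $(f,\mathbf Y_f)\in\mathcal Y$ almost surely and $(f,E\mathbf r(\mathbf Y_f,f))\in\mathcal C$. Then there are a scheme $\mathbf q$ and a function $\mathbf c$ with $(f,\mathbf q(f))\in\mathcal Y$ and $(f,\mathbf c(f))\in\mathcal C$ almost everywhere, such that
$$\int\mathbf q=\int\mathbf p,\qquad\mathbf R(\mathbf q)=\int\mathbf c.$$

*Proof:* The argument is given in Appendix A. ∎

### C. Compatible Groups

*Definition 2:* Let $A_S$ be the principal submatrix of $A(f)$ indexed by $S$, and let $M_S=I+2A_S$. The group $S$ is *compatible* at $f$ if $M_S$ is diagonally stable, that is, if some positive diagonal matrix $D$ satisfies
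$$DM_S+M_S^TD\succ0.\tag{2}$$
Otherwise $S$ is *incompatible*. The empty group counts as compatible.

Single users are compatible, and so are all subsets of a compatible group. Compatibility is an open condition on $A$, so the frequencies at which it holds form a Borel set.

## III. THE EXACT CONDITION FOR FREQUENCY SHARING

We first treat incompatible and compatible groups in flat channels. The two results are then combined into the main theorem.

### A. Separating an Incompatible Group Harms No User

*Theorem 1:* Let $S$ be incompatible in a flat channel, and let $\mathbf x\ge0$ have $x_i>0$ for all $i\in S$. Then $\mathbf x$ has a split $\mathbf Y$ such that:

1. almost surely, $\min_{i\in S}Y_i=0$ and $Y_k=x_k$ for all $k\notin S$;
2. $Er_i(\mathbf Y)\ge r_i(\mathbf x)$ for all $K$ users, with strict inequality for at least two.

The following lemma supplies the directions in which power is moved. Property P1 is the theorem of alternatives of Barker, Berman and Plemmons [1]. Property P2 uses the nonnegativity of the gains.

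*Lemma 2:* If $S$ is incompatible, there is a $K\times\kappa$ matrix $V$ of rank $\kappa\ge1$, with zero rows outside $S$, that has the following properties. Here $\mathbf v_i$ and $\mathbf u_i$ denote the $i$th rows of $V$ and $AV$.

P1. $\|\mathbf u_i+\mathbf v_i\|\le\|\mathbf u_i\|$ for all $i$, in the Euclidean norm.

P2. The column space of $V$ contains no nonzero nonnegative vector.

*Proof:* The argument is given in Appendix B. ∎

*Proof of Theorem 1:*

Take $V$ from Lemma 2, and set
$$\Omega=\{\mathbf z\in\mathbb R^\kappa:(\mathbf x+V\mathbf z)_i>0\text{ for all }i\in S\}.$$
This set is open and convex, and contains $\mathbf 0$. The recession cone of its closure is $\{\mathbf z:V\mathbf z\ge0\}$, which is $\{\mathbf 0\}$ by P2 and the rank condition. So $\Omega$ is bounded.

For $\mathbf y=\mathbf x+V\mathbf z$, put $N_i=n_i+(A\mathbf y)_i$ and $T_i=N_i+y_i$. These are affine functions of $\mathbf z$ with gradients $\mathbf u_i$ and $\mathbf u_i+\mathbf v_i$, and $T_i\ge N_i>0$ on $\overline\Omega$. Thus $g_i(\mathbf z)=r_i(\mathbf y)=\log T_i-\log N_i$ is smooth near $\overline\Omega$. By P1, its Laplacian on $\Omega$ satisfies
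$$\Delta g_i=\frac{\|\mathbf u_i\|^2}{N_i^2}-\frac{\|\mathbf u_i+\mathbf v_i\|^2}{T_i^2}\ \ge\ \|\mathbf u_i\|^2\left(\frac1{N_i^2}-\frac1{T_i^2}\right)\ \ge\ 0.\tag{3}$$

If $\mathbf v_i\ne0$, then $i\in S$, so $T_i>N_i$ on $\Omega$. Also $\mathbf u_i\ne0$ by P1. For such a user, $\Delta g_i>0$ throughout $\Omega$. There are at least two such users, since by P2 every column of $V$ has entries of both signs.

Let $\mathbf W$ be a standard Brownian motion in $\mathbb R^\kappa$ started at $\mathbf 0$, and let $\tau$ be its exit time from $\Omega$. Then $\tau>0$ and $E\tau<\infty$. For every $g$ that is $C^2$ near $\overline\Omega$, Dynkin's formula [14, Section 7.4] gives
$$Eg(\mathbf W_\tau)=g(\mathbf 0)+\frac12E\int_0^\tau\Delta g(\mathbf W_t)\,dt.\tag{4}$$

Set $\mathbf Y=\mathbf x+V\mathbf W_\tau$. Applied to linear functions, (4) shows that $\mathbf Y$ is a split. Statement 1 holds because $\mathbf W_\tau\in\partial\Omega$ and $V$ vanishes outside $S$. Applied to $g_i$, (4) gives statement 2. ∎

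*Corollary 1.1:* In a flat channel, every $\mathbf x\ge0$ has a split $\mathbf Y$ whose support is always compatible and which satisfies $E\mathbf r(\mathbf Y)\ge\mathbf r(\mathbf x)$.

*Proof:* Use induction on the size of the support of $\mathbf x$. If the support is compatible, take $\mathbf Y=\mathbf x$. Otherwise apply Theorem 1 to it, and reduce the split to finitely many values. Each value has a smaller support, and can be split again by the induction hypothesis. ∎

### B. A Compatible Group Must Overlap at Low Power

The matrix $D$ in (2) provides weights under which low-power sharing is globally optimal. It beats even those schemes that use very large PSDs on narrow sub-bands.

*Lemma 3:* Let $S\ne\emptyset$ be compatible in a flat channel, with $D=\operatorname{diag}(d_i)$ satisfying (2). Put $w_i=d_in_i^2$, and let $F(\mathbf x)=\sum_{i\in S}w_ir_i(\mathbf x)$ for $\mathbf x\in\mathbb R_+^S$, the other users being silent. There is $\delta>0$ such that every $\mathbf a\in(0,\delta]^S$ satisfies $\nabla F(\mathbf a)>0$ and
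$$F(\mathbf x)<F(\mathbf a)+\nabla F(\mathbf a)^T(\mathbf x-\mathbf a)\qquad\text{for all }\mathbf x\in\mathbb R_+^S\setminus\{\mathbf a\}.\tag{5}$$

*Proof:* The argument is given in Appendix B. ∎

### C. Frequency Selective Channels and the Main Theorem

*Theorem 2:* Consider a $K$-user channel, possibly frequency selective.

(a) Let $S$ be incompatible at every frequency of a set $B$. For every scheme $\mathbf p$ there is a scheme $\mathbf q$ with the same total powers and with $\mathbf R(\mathbf q)\ge\mathbf R(\mathbf p)$, in which $S$ overlaps almost nowhere in $B$. Only the PSDs of $S$ within $B$ are changed. Some rate strictly increases if $S$ overlapped on a subset of $B$ of positive measure.

(b) Every scheme is dominated by one with the same total powers whose active set is compatible almost everywhere. The active set of every Pareto optimal scheme is itself compatible almost everywhere.

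(c) Conversely, let the channel be flat and let $S\ne\emptyset$ be compatible. Give the members of $S$ any sufficiently small positive budgets, and the other users arbitrary budgets. Then some Pareto optimal rate tuple is achieved only by schemes in which $S$ overlaps almost everywhere.

*Proof:*

*i) Achievability.* Let $B'$ be the part of $B$ where $S$ overlaps under $\mathbf p$. Use the split of Theorem 1 on $B'$, and the constant split elsewhere. Apply Lemma 1 with the following Borel restrictions on a power vector $\mathbf y$ and a rate density $\mathbf c$.

- On $B'$, require $\min_{i\in S}y_i=0$ and $y_k=p_k(f)$ for $k\notin S$, together with $\mathbf c\ge\mathbf r(\mathbf p(f),f)$ and $\mathbf c\ne\mathbf r(\mathbf p(f),f)$.
- Off $B'$, require $\mathbf y=\mathbf p(f)$ and $\mathbf c=\mathbf r(\mathbf p(f),f)$.

No rate decreases, and the sum-rate strictly increases if $B'$ has positive measure. This proves (a).

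The first claim of (b) follows in the same way from Corollary 1.1. For the second, suppose that the active set is incompatible on a set of positive measure. There are finitely many groups, so one fixed group is both incompatible and overlapping on a set of positive measure. By (a), the scheme is not Pareto optimal.

*ii) Converse.* Let the budgets of $S$ be $\mathbf a\in(0,\delta]^S$, with $\delta$ from Lemma 3. Users outside $S$ can only lower the rates of $S$. So every feasible scheme satisfies
$$\sum_{i\in S}w_iR_i(\mathbf p)\le\int F(\mathbf p_S(f))\,df\le F(\mathbf a)+\nabla F(\mathbf a)^T\Big(\int\mathbf p_S-\mathbf a\Big)\le F(\mathbf a).$$
By (5), equality throughout requires $\mathbf p_S(f)=\mathbf a$ almost everywhere.

The value $F(\mathbf a)$ is attained when $S$ uses the constant PSDs $\mathbf a$ and the others are silent. By Remark 1, some Pareto optimal tuple dominates the rates of that scheme. Every feasible scheme achieving this tuple attains $F(\mathbf a)$, which proves (c). ∎

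*Corollary 2.1:* A pair $\{i,j\}$ is incompatible if and only if $\alpha_{ij}\alpha_{ji}\ge1/4$. In a flat channel, FDMA achieves all Pareto optimal tuples for all budgets if and only if this inequality holds for every pair.

*Proof:* For a pair, (2) reads $(d_i\alpha_{ji}+d_j\alpha_{ij})^2/(d_id_j)<1$. The infimum of the left side is $4\alpha_{ij}\alpha_{ji}$. The second claim follows from Theorem 2(b) and (c). ∎

Thus Theorem 2(a) contains the pairwise theorem of [18]. The sufficiency of the product condition can also be deduced from [18] by rescaling one user's unit of power. The next two examples are out of reach of any pairwise condition.

*Example 1 (Reciprocal gains):* If $A_S$ is symmetric, then $S$ is compatible exactly when
$$\lambda_{\min}(A_S)>-1/2.$$
Indeed, $D=I$ works in that case. Otherwise $M_S\mathbf z=\mu\mathbf z$ for some $\mathbf z\ne0$ and $\mu\le0$, and then $\mathbf z^TDM_S\mathbf z\le0$ for every $D$.

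For three users in a line, with gain $\alpha$ between neighbors only, the threshold is $\alpha=1/(2\sqrt2)\approx0.354$. For two clusters of $k$ users, with gain $\alpha$ across clusters and zero within them, it is $\alpha=1/(2k)$.

*Example 2 (One-way interference):* Let $\alpha_{21}=\alpha_{32}=\alpha_{13}=\alpha$, and let the reverse gains vanish. Every product $\alpha_{ij}\alpha_{ji}$ is zero, yet the triple is incompatible exactly when $\alpha\ge1$.

For $\alpha<1$, $D=I$ satisfies (2). For $\alpha\ge1$, let the rows of $V$ be three planar unit vectors at mutual angles of $120^\circ$. Then $\operatorname{tr}(V^TDM_SV)=(1-\alpha)\operatorname{tr}D\le0$, which excludes (2). No single nonzero column satisfies P1 here, because its signs would have to alternate around a triangle. This is why Theorem 1 moves power in several dimensions at once.

## IV. SPECTRUM MANAGEMENT BELOW THE FDMA THRESHOLD

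When some pair is compatible, FDMA can be suboptimal. We now determine how much it can lose.

*Definition 3:* A group is *$\beta$-coupled* if $\alpha_{ij}(f)\alpha_{ji}(f)\ge\beta^2$ for all $f$ and all distinct members $i,j$. For $0<\beta\le1/2$ and an integer $m\ge1$, let
$$\rho_m(\beta)=\inf\{(\beta+1/P)\log(1+P):\ P>0,\ \beta(m-1)P\le1\}.$$

The expression tends to $1$ as $P\to0$. Since $\log(1+P)\ge2P/(2+P)$, it is at least $2(1+\beta P)/(2+P)$, which is nonincreasing in $P$. Hence
$$1\ \ge\ \rho_m(\beta)\ \ge\ \frac{2\beta m}{1+2\beta(m-1)}\ \ge\ 1-\frac{1-2\beta}{2\beta m}.\tag{6}$$

*Theorem 3:* Let $S$ be $\beta$-coupled, with $0<\beta\le1/2$. For every scheme $\mathbf p$ there is a scheme $\mathbf q$ with the same total powers, in which at most $m$ members of $S$ are active at almost every frequency, such that
$$R_i(\mathbf q)\ge\rho_m(\beta)R_i(\mathbf p)\quad(i\in S),\qquad R_k(\mathbf q)\ge R_k(\mathbf p)\quad(k\notin S).$$
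For $m=1$, no larger constant is valid for all $K$.

For example, $\rho_1(\beta)$ is about $0.97$, $0.80$ and $0.46$ at $\beta=0.4$, $0.25$ and $0.1$.

The proof assigns each user a share of the band, similar in form to the effective bandwidth of Tse and Hanly [16]. It then uses multinomial sampling, a device familiar from polynomial optimization over the simplex [3].

*Proof of Theorem 3:*

*i) Achievability.* By Lemma 1, it suffices to find a suitable split of $\mathbf x=\mathbf p(f)$ at a fixed frequency. Delete the silent members of $S$. If at most one member remains, use the constant split. Otherwise define, for $i\in S$,
$$J_i=\sum_{j\in S\setminus\{i\}}\alpha_{ji}x_j>0,\qquad\pi_i=\frac{\beta x_i}{\beta x_i+J_i}\in(0,1),\qquad\sigma=\sum_{i\in S}\pi_i.$$
We have $\pi_i(1-\pi_i)=\pi_i^2J_i/(\beta x_i)$. Summing over $S$ and using the arithmetic-geometric mean inequality gives
$$\sigma-\sum_i\pi_i^2=\frac1\beta\sum_{i<j}\left(\pi_i^2\alpha_{ji}\frac{x_j}{x_i}+\pi_j^2\alpha_{ij}\frac{x_i}{x_j}\right)\ge2\sum_{i<j}\pi_i\pi_j=\sigma^2-\sum_i\pi_i^2.$$
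Therefore $\sigma\le1$.

Distribute $m$ tokens independently. Each goes to user $i\in S$ with probability $\pi_i$, and to nobody with probability $1-\sigma$. Let $Z_i$ be the fraction of the tokens that user $i$ receives. Set $Y_i=x_iZ_i/\pi_i$ on $S$ and $Y_k=x_k$ elsewhere. This is a split with at most $m$ active members of $S$. By convexity of (1) in the interference, users outside $S$ lose nothing, as in [18, Lemma 3].

Fix $i\in S$. For $j\ne i$ in $S$, we have $E[Z_j\mid Z_i]=\pi_j(1-Z_i)/(1-\pi_i)$. Given $Z_i$, the mean interference from $S$ at receiver $i$ is thus
$$J_i\frac{1-Z_i}{1-\pi_i}=\beta\frac{x_i}{\pi_i}(1-Z_i).$$
Put $\nu=(\pi_i/x_i)\big(n_i+\sum_{k\notin S}\alpha_{ki}x_k\big)$ and $s=1/(\nu+\beta)<1/\beta$. For $0\le y<1/\beta$, define
$$\psi(y)=\int_{-\beta}^{1-\beta}\frac{dt}{1+ty},\qquad\text{so that}\qquad y\psi(y)=\log\left(1+\frac y{1-\beta y}\right).$$
Then $r_i(\mathbf x)=s\pi_i\psi(s\pi_i)$. Jensen's inequality, conditional on $Z_i$, gives
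$$Er_i(\mathbf Y)\ge E\log\left(1+\frac{Z_i}{\nu+\beta(1-Z_i)}\right)=E[sZ_i\psi(sZ_i)].$$

The function $\psi$ is an integral of log-convex functions, so it is log-convex and in particular convex. As $\psi(0)=1$, it satisfies $\psi(y+h)\ge\psi(y)\psi(h)$. Apply Jensen's inequality under the probability weights $Z_i/\pi_i$, for which the mean of $Z_i$ is $\pi_i+(1-\pi_i)/m$. With $h=s(1-\pi_i)/m$, we obtain
$$Er_i(\mathbf Y)\ge s\pi_i\,\psi(s\pi_i+h)\ge\psi(h)\,r_i(\mathbf x).$$
Finally, $0<h<1/(\beta m)$. So $P=h/(1-\beta h)$ satisfies $\beta(m-1)P\le1$, and $\psi(h)=(\beta+1/P)\log(1+P)\ge\rho_m(\beta)$.

*ii) Converse.* Take a flat channel with unit noise and all cross gains equal to $\beta$. Give each of the $K$ users the constant PSD $P/K$. The sum-rate tends to $P/(1+\beta P)$ as $K\to\infty$. An FDMA scheme with the same powers has sum-rate $\int\log(1+\sum_iq_i)\le\log(1+P)$. Hence a constant valid for all $K$ is at most $(\beta+1/P)\log(1+P)$ for every $P>0$. ∎

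## V. WEIGHTED SUM-RATE MAXIMIZATION IN GENERAL CHANNELS

Given weights $w_i\ge0$, let $U(\mathbf x,f)=\sum_iw_ir_i(\mathbf x,f)$, and consider
$$\mathrm{OPT}=\sup\left\{\int_0^1U(\mathbf p(f),f)\,df:\ \mathbf p\text{ feasible}\right\}.\tag{7}$$

### A. A Reduced Convex Formulation

Let $U^*(\cdot,f)$ be the concave envelope of $U(\cdot,f)$, called the convex hull function in [18]. Theorems 5 and 6 of [18] show, for piecewise continuous channels, that replacing $U$ by $U^*$ leaves the optimal value unchanged. In a flat channel, $\mathrm{OPT}=U^*(\bar{\mathbf p})$. We can now identify the faces of the power orthant that contribute to $U^*$.

*Corollary 3:* $U^*(\mathbf x,f)$ is the supremum of $EU(\mathbf Y,f)$ over the splits of $\mathbf x$ whose support is always compatible at $f$. Conversely, for each nonempty compatible $S$, there are weights and a vector $\mathbf x$ with support $S$ for which only the constant split attains the supremum.

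*Proof:* The envelope is the supremum over finitely valued splits. Apply Corollary 1.1 to each value. For the converse, use the weights of Lemma 3, extended by zero, and take expectations in (5). ∎

### B. On the Complexity of the General Problem

An instance consists of $L$ flat sub-channels of widths $b_1,\dots,b_L$, together with gains, noise levels, weights and budgets. All data are rational, with total bit length $\ell$.

*Theorem 4:* Fix a rational $\beta\ge0$, and consider the instances in which the set of all users is $\beta$-coupled.

(a) Let $\beta>0$ and $0<\varepsilon<1$. A feasible piecewise flat scheme of value at least $(1-\varepsilon)\mathrm{OPT}$ can be computed in time $(\ell/\varepsilon)^{O(m)}$. Here $m=1$ if $\beta\ge1/2$, and $m=\lceil1/(\beta\varepsilon)\rceil$ otherwise.

(b) If $\beta<1/2$, then (7) is strongly NP-hard, and it has no fully polynomial time approximation scheme unless P = NP.

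(c) If $\beta=0$, then approximating OPT within a factor $K^{1-\varepsilon}$ is NP-hard for every fixed $\varepsilon\in(0,1)$.

Parts (b) and (c) hold already for one flat channel with unit noise, unit weights, equal budgets, and reciprocal gains in $\{\beta,1/2\}$.

*Proof:* The argument is given in Appendix C. ∎

*Remark 2:* For $\beta\ge1/2$, Corollary 2.1 reduces (7) to the FDMA problem, whose tractability is due to Luo and Zhang [12]. The new content of Theorem 4 is the range $\beta<1/2$. Since the hard instances are flat, (b) and (c) apply to the evaluation of $U^*$ at a single point. This settles the question raised in [18, Section V-C].

## VI. CONCLUSIONS

Diagonal stability of $I+2A_S$ decides whether a group ever needs to share a frequency. If it fails, the group can be separated without loss to anyone. If it holds in a flat channel, sharing is indispensable at low power. Below the pairwise threshold, we found the exact worst-case loss of FDMA and showed that a bounded number of users per frequency is nearly optimal. The value $\beta=1/2$ is also the point below which weighted sum-rate maximization becomes strongly NP-hard.

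All of these results assume that interference is treated as noise. We have not determined the best constant in Theorem 3 for $m\ge2$.

## APPENDIX A

*Proof of Lemma 1:*

We use two standard results.

- *Measurable selection* (Jankov and von Neumann, see [8, Theorem 18.1]). A Borel subset of $[0,1]\times\mathbb R^n$ with nonempty sections contains the graph of a Lebesgue measurable function.
- *Purification* (Dvoretzky, Wald and Wolfowitz [4]). Let $\mathbf g_1,\dots,\mathbf g_n$ be integrable vector functions on a measurable set $Q\subseteq[0,1]$. Let $\theta_k\ge0$ be measurable, with $\sum_k\theta_k=1$. Then $Q$ has a measurable partition $(Q_k)$ such that $\sum_k\int_{Q_k}\mathbf g_k=\int_Q\sum_k\theta_k\mathbf g_k$.

Consider the tuples $(f,(\theta_k,\mathbf y_k)_{k=1}^{2K+1})$ in which $\boldsymbol\theta$ is a probability vector and
$$(f,\mathbf y_k)\in\mathcal Y\ \text{ for all }k,\qquad\sum_k\theta_k\mathbf y_k=\mathbf p(f),\qquad\Big(f,\sum_k\theta_k\mathbf r(\mathbf y_k,f)\Big)\in\mathcal C.$$
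They form a Borel set, whose sections are nonempty by Section II-B. Select $\theta_k(f)$ and $\mathbf y_k(f)$ measurably, and put $\mathbf c(f)=\sum_k\theta_k(f)\mathbf r(\mathbf y_k(f),f)$.

Partition the band into countably many measurable sets, on each of which all the $\mathbf y_k$ are bounded. On each set, apply purification to $\mathbf g_k(f)=(\mathbf y_k(f),\mathbf r(\mathbf y_k(f),f))$, and let $\mathbf q=\mathbf y_k$ on $Q_k$. All integrands are nonnegative, so summing over the sets gives $\int\mathbf q=\int\mathbf p$ and $\mathbf R(\mathbf q)=\int\mathbf c$. A change on a null set makes $\mathbf q$ and $\mathbf c$ Borel. ∎

## APPENDIX B

*Proof of Lemma 2:*

Write $M=M_S$. The set $\{\operatorname{diag}(MX):X\succeq0,\ \operatorname{tr}X=1\}$ is compact and convex. Suppose that it misses the nonpositive orthant. Strict separation then gives $\mathbf d\ge0$ with $\sum_id_i(MX)_{ii}>0$ on the whole set. By compactness, we may perturb $\mathbf d$ so that $\mathbf d>0$. Taking $X=\mathbf z\mathbf z^T$ gives $\mathbf z^TDM\mathbf z>0$ for all unit vectors $\mathbf z$, which contradicts incompatibility.

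So some nonzero $X\succeq0$ has $\operatorname{diag}(MX)\le0$. Choose one of least rank $\kappa$, and write $X=VV^T$, where $V$ has $\kappa$ independent columns. For $i\in S$,
$$\|\mathbf u_i+\mathbf v_i\|^2-\|\mathbf u_i\|^2=\langle\mathbf v_i+2\mathbf u_i,\mathbf v_i\rangle=(MX)_{ii}\le0.$$
This is P1 on $S$.

Suppose that $\mathbf z=V\mathbf e\ge0$ for some unit vector $\mathbf e$. Then $X'=X-\mathbf z\mathbf z^T=V(I-\mathbf e\mathbf e^T)V^T$ is positive semidefinite of rank $\kappa-1$. Since $M\mathbf z\ge\mathbf z$,
$$(MX')_{ii}=(MX)_{ii}-z_i(M\mathbf z)_i\le-z_i^2.$$
As $\mathbf z\ne0$, this shows both that $X'\ne0$ and that $\operatorname{diag}(MX')\le0$. That contradicts minimality, and P2 follows.

Finally, add zero rows to $V$ for the users outside $S$. For these users P1 is an equality. ∎

*Proof of Lemma 3:*

Let $G(\mathbf x)=\sum_{i\in S}w_ix_i/n_i-F(\mathbf x)$. Differentiating (1) gives $G(\mathbf 0)=0$, $\nabla G(\mathbf 0)=\mathbf 0$, and
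$$\mathbf z^T\nabla^2G(\mathbf 0)\mathbf z=\sum_{i\in S}d_i\left[(z_i+(A_S\mathbf z)_i)^2-(A_S\mathbf z)_i^2\right]=\mathbf z^TDM_S\mathbf z>0$$
for $\mathbf z\ne0$. Hence $G$ is strictly convex on $\Sigma=\{\mathbf x\ge0:\|\mathbf x\|_1\le\eta\}$ for some $\eta>0$.

Ignoring interference gives
$$G(\mathbf x)\ge\sum_{i\in S}w_i\left[x_i/n_i-\log(1+x_i/n_i)\right],$$
and every term is nonnegative. Outside $\Sigma$, the largest coordinate is at least $\|\mathbf x\|_1/K>\eta/K$. The function $1-t^{-1}\log(1+t)$ is positive and increasing for $t>0$. So there is $c>0$ with $G(\mathbf x)\ge c\|\mathbf x\|_1$ outside $\Sigma$.

Choose $\delta<\eta/K$ so small that $\|\nabla G(\mathbf a)\|_\infty<\min\{c,\min_iw_i/n_i\}$ on $(0,\delta]^S$. Then $\nabla F(\mathbf a)>0$. Let $\lambda(\mathbf x)=G(\mathbf a)+\nabla G(\mathbf a)^T(\mathbf x-\mathbf a)$. Strict convexity gives $\lambda<G$ on $\Sigma\setminus\{\mathbf a\}$, and in particular $\lambda(\mathbf 0)<0$. Outside $\Sigma$, therefore,
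$$\lambda(\mathbf x)<\nabla G(\mathbf a)^T\mathbf x\le c\|\mathbf x\|_1\le G(\mathbf x).$$
Thus $\lambda<G$ except at $\mathbf a$, which is (5). ∎

## APPENDIX C

*Proof of Theorem 4:*

*1) Part (a).* Silence and delete the users with zero weight or zero budget. We may assume that some user remains. Let $n_-$ and $n_+$ be the smallest and largest noise levels. Letting one user transmit alone shows that
$$\mathrm{OPT}\ge\Lambda:=\max_i\frac{w_i\bar p_i}{\bar p_i+n_+}.$$
Let $N=\lceil8/\varepsilon\rceil$. Choose powers of two $x_-<x_+$, with exponents of size polynomial in $\ell$ and $\log N$, such that
$$\frac{x_-\sum_iw_i}{n_-}\le\frac\Lambda N,\qquad\frac{\sum_iw_i\bar p_i}{\sqrt{n_-x_+}}\le\frac\Lambda N.$$
Let the grid $\mathcal G$ consist of $0$ and the numbers $2^e(1+k/N)$ in $[x_-,x_+]$, where $e$ and $0\le k<N$ are integers.

Start from any feasible scheme, and modify it in four steps.

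- Apply Theorem 3 with parameter $\min\{\beta,1/2\}$. This leaves at most $m$ active users per frequency. By (6), it loses at most $(\varepsilon/2)\mathrm{OPT}$.
- Replace PSD values below $x_-$ by zero. Since $r_i\le x_i/n_-$, this loses at most $\Lambda/N$.
- Replace PSD values above $x_+$ by zero. For these values $r_i\le\sqrt{x_i/n_-}\le x_i/\sqrt{n_-x_+}$, so this also loses at most $\Lambda/N$.
- Round the remaining values down to $\mathcal G$. Each keeps at least a fraction $1-1/N$ of its size, and interference does not grow. By concavity of $r_i$ in $x_i$, this loses at most $\mathrm{OPT}/N$.

The resulting scheme defines a feasible point of the linear program
$$\max_{\theta\ge0}\ \sum_{j,\mathbf y}\theta_{j,\mathbf y}U_j(\mathbf y)\qquad\text{s.t.}\quad\sum_{\mathbf y}\theta_{j,\mathbf y}\le b_j\ \ (1\le j\le L),\qquad\sum_{j,\mathbf y}\theta_{j,\mathbf y}\,\mathbf y\le\bar{\mathbf p}.$$
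Here $U_j$ is $U$ on sub-channel $j$, and $\mathbf y$ ranges over the vectors in $\mathcal G^K$ with at most $m$ nonzero entries. Conversely, every feasible point describes a feasible piecewise flat scheme of the same value.

There are at most $L(K|\mathcal G|)^m$ variables. Replace the objective coefficients by rational lower approximations of relative error at most $1/N$, which can be computed in polynomial time, and solve the program. The total loss is at most $(\varepsilon/2+4/N)\mathrm{OPT}\le\varepsilon\,\mathrm{OPT}$, and the running time is as claimed.

*2) Part (b).* To a graph $H$ associate a flat channel with one user per vertex, unit noise and unit weights. The gains are $1/2$ between adjacent users and $\beta$ between nonadjacent ones. By Theorem 2(b) and Corollary 2.1, we need only consider schemes whose active sets are independent in $H$. Independent sets also underlie the discrete hardness proof in [11], and the quadratic estimate below is in the spirit of Motzkin and Straus [13].

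We reduce from 3-colorability, which is NP-complete [6], using a standard product construction. Given a graph $\Gamma$ on $k\ge2$ vertices, let $H$ have the vertices $(v,t)$ with $v\in\Gamma$ and $t\in\mathbb Z_3$. Join $(v,t)$ to $(v,t')$ for $t'\ne t$, and to $(v',t)$ when $vv'$ is an edge. Independent sets of $H$ have at most $k$ vertices, and those of size $k$ correspond to proper 3-colorings. Put
$$c_j=\beta+\frac{1-2\beta}{2j}\le\frac12,\qquad P=c_{k-1}-c_k=\frac{1-2\beta}{2k(k-1)},$$
and give every user the budget $P/(3k)$.

Suppose that $\Gamma$ is 3-colorable. The three cyclic shifts of a coloring partition $H$ into independent sets of size $k$. Give each set one third of the band, with PSD $P/k$ per user. From $\log(1+t)\ge t/(1+t/2)$, we get
$$\mathrm{OPT}\ge k\log\left(1+\frac{P/k}{1+\beta(k-1)P/k}\right)\ge\frac P{1+c_kP}\ge P-c_kP^2.\tag{8}$$

Suppose that $\Gamma$ is not 3-colorable. Let $\mathbf x$ be supported on an independent set, which now has at most $k-1$ members. Put $s=\sum_ix_i$. An active user sees interference $J_i=\beta(s-x_i)$, and $J_i+x_i\le s$. Hence
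$$x_i-r_i(\mathbf x)=\int_0^{x_i}\frac{J_i+t}{1+J_i+t}\,dt\ge\frac{J_ix_i+x_i^2/2}{1+s}.$$
The numerators sum to $\beta s^2+(\frac12-\beta)\sum_ix_i^2$, which is at least $c_{k-1}s^2$ by the Cauchy–Schwarz inequality. So
$$\sum_ir_i(\mathbf x)\le s-\frac{c_{k-1}s^2}{1+s}.$$
The right side is increasing and concave in $s$, and the total budget is $P$. Jensen's inequality and the bound $c_{k-1}/(1+P)\ge c_{k-1}-P/2$ give
$$\mathrm{OPT}\le P-\frac{c_{k-1}P^2}{1+P}\le P-c_kP^2-\frac{P^3}2.\tag{9}$$

The bounds (8) and (9) have a relative gap of at least $P^2/2$, which is inverse polynomial in $k$. All numerators and denominators in the instance are polynomially bounded in $k$. Both claims of (b) follow.

*3) Part (c).* Use the channel of part (b) with $\beta=0$, an arbitrary graph $H$ on $K$ vertices, and all budgets equal to $K$. Let $\iota$ be the independence number of $H$. A largest independent set, transmitting over the whole band, achieves $\iota\log(1+K)$. On any independent active set, the sum-rate density is at most $\iota\log(1+\sum_ix_i)$. By Jensen's inequality,
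$$\iota\log(1+K)\le\mathrm{OPT}\le\iota\log(1+K^2)\le2\iota\log(1+K).$$
Zuckerman [19] proved that approximating $\iota$ within $K^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$. Applying this with $\varepsilon/2$ absorbs the constant factor and proves (c). ∎

## REFERENCES

[1] G. P. Barker, A. Berman and R. J. Plemmons, "Positive diagonal solutions to the Lyapunov equations," *Linear and Multilinear Algebra*, vol. 5, pp. 249–256, 1978.

[2] S. R. Bhaskaran, S. V. Hanly, N. Badruddin and J. S. Evans, "Maximizing the sum rate in symmetric networks of interfering links," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, pp. 4471–4487, 2010.

[3] E. de Klerk, M. Laurent and Z. Sun, "An alternative proof of a PTAS for fixed-degree polynomial optimization over the simplex," *Math. Program.*, vol. 151, 2015.

[4] A. Dvoretzky, A. Wald and J. Wolfowitz, "Relations among certain ranges of vector measures," *Pacific J. Math.*, vol. 1, pp. 59–74, 1951.

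[5] R. Etkin, A. Parekh and D. Tse, "Spectrum sharing for unlicensed bands," *IEEE J. Sel. Areas Commun.*, vol. 25, no. 3, pp. 517–528, 2007.

[6] M. R. Garey and D. S. Johnson, *Computers and Intractability*. Freeman, 1979.

[7] S. Hayashi and Z.-Q. Luo, "Spectrum management for interference-limited multiuser communication systems," *IEEE Trans. Inf. Theory*, vol. 55, no. 3, pp. 1153–1175, 2009.

[8] A. S. Kechris, *Classical Descriptive Set Theory*. Springer, 1995.

[9] H. Kuroda and R. L. G. Cavalcante, "Sum-rate maximization via convex optimization using subgradient projections onto nonlinear spectral radius constraint sets," arXiv:2602.21592, 2026.

[10] Y.-F. Liu, "Dynamic spectrum management: A complete complexity characterization," *IEEE Trans. Inf. Theory*, vol. 63, no. 1, 2017.

[11] Z.-Q. Luo and S. Zhang, "Dynamic spectrum management: Complexity and duality," *IEEE J. Sel. Topics Signal Process.*, vol. 2, no. 1, pp. 57–73, 2008.

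[12] Z.-Q. Luo and S. Zhang, "Duality gap estimation and polynomial time approximation for optimal spectrum management," *IEEE Trans. Signal Process.*, vol. 57, no. 7, 2009.

[13] T. S. Motzkin and E. G. Straus, "Maxima for graphs and a new proof of a theorem of Turán," *Canad. J. Math.*, vol. 17, pp. 533–540, 1965.

[14] B. Øksendal, *Stochastic Differential Equations*, 6th ed. Springer, 2003.

[15] H. Shen, H. Zhou, R. A. Berry and M. L. Honig, "Optimal spectrum allocation in Gaussian interference networks," in *Proc. 42nd Asilomar Conf. Signals, Systems and Computers*, pp. 2142–2146, 2008.

[16] D. N. C. Tse and S. V. Hanly, "Linear multiuser receivers: Effective interference, effective bandwidth and user capacity," *IEEE Trans. Inf. Theory*, vol. 45, no. 2, pp. 641–657, 1999.

[17] W. Yu and R. Lui, "Dual methods for nonconvex spectrum optimization of multicarrier systems," *IEEE Trans. Commun.*, vol. 54, no. 7, pp. 1310–1322, 2006.

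[18] Y. Zhao and G. J. Pottie, "Optimal spectrum management in multiuser interference channels," arXiv:1102.3758, 2011.

[19] D. Zuckerman, "Linear degree extractors and the inapproximability of Max Clique and Chromatic Number," *Theory of Computing*, vol. 3, pp. 103–128, 2007.
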